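# Dispersion on manifolds with conical ends via the maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the weighted decay estimates of Schlag, Soffer and Staubach for the Schrödinger and wave equations on manifolds with conical ends. It covers all dimensions, angular momenta and admissible weights, including the endpoint weight and the resonant case. The low-energy scattering analysis is replaced by one a priori estimate, which follows from the maximum principle and conservation of flux. We also show that the wave inequality, which holds for $\cos(t\sqrt{-\Delta})$, is false as originally printed for $e^{\pm it\sqrt{-\Delta}}$, and we prove a corrected form.

## 1. Introduction

### 1.1. The theorem

Let $\Omega$ be a closed Riemannian manifold of dimension $d\ge1$, with normalized eigenfunctions $-\Delta_\Omega Y_n=\mu_n^2Y_n$. Let $\mathcal M=\mathbb R_z\times\Omega$ carry the metric $(1+r_z^2)\,dz^2+r^2ds_\Omega^2$. Here $r=r(z)$ is smooth, $\inf r>0$, and both ends are conical:

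$$\partial_z^k\big(r(z)/|z|-1\big)=O(|z|^{-2-k})\quad\text{as }|z|\to\infty,\qquad k\ge0 .$$

We use the arclength $x=\int_0^z(1+r_z^2)^{1/2}$ as coordinate, and primes denote $d/dx$. With $\langle x\rangle=(1+x^2)^{1/2}$ we have $dx/dz\asymp1$ and $\langle x\rangle\asymp\langle z\rangle\asymp r$, so using $x$ instead of $z$ in the norms below affects only constants. Put

$$\sigma_*=\sqrt{2\mu_n^2+\tfrac{(d-1)^2}{4}}-\tfrac{d-1}{2},\qquad w_\sigma=\langle x\rangle^{-\sigma},\qquad \|f\|_\sigma=\|f/w_\sigma\|_{L^1(\mathcal M)},$$

$$D=\sqrt{-\Delta_{\mathcal M}},\qquad \ell_{t,x}(y)=1+\log_+\frac1{\big||x-y|-|t|\big|}.$$

**Theorem 1.** *Let $d\ge1$, $n\ge0$ and $0\le\sigma\le\sigma_*$. The following hold for all $t>0$ and $f=f(x)\in C_c^\infty(\mathbb R)$, with constants depending only on $\mathcal M,n,\sigma$.*

*(a) Schrödinger equation:*

$$\|w_\sigma e^{it\Delta_{\mathcal M}}Y_nf\|_\infty\lesssim t^{-\frac{d+1}2-\sigma}\|f\|_\sigma. \tag{1}$$

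*(b) Wave equation:*

$$\|w_\sigma\cos(tD)Y_nf\|_\infty\lesssim t^{-\frac d2-\sigma}\big(\|f\|_\sigma+\|f'\|_\sigma\big), \tag{2}$$

$$\Big\|w_\sigma \frac{\sin(tD)}{D}Y_nf\Big\|_\infty\lesssim t^{-\frac d2-\sigma}\|f\|_\sigma. \tag{3}$$

*(c) Half-wave group: at almost every point with arclength coordinate $x$,*

$$\big|w_\sigma e^{\pm itD}Y_nf\big|\lesssim t^{-\frac d2-\sigma}\big(\|f\|_\sigma+\|\ell_{t,x}f'\|_\sigma\big)\lesssim t^{-\frac d2-\sigma}\sum_{j=0}^2\|f^{(j)}\|_\sigma. \tag{4}$$

*The logarithm cannot be omitted. For every $\mathcal M,n,\sigma$ and every fixed $t>0$, (2) is false with $e^{\pm itD}$ in place of $\cos(tD)$.*

By density, (1)–(3) extend to all $f$ for which the right-hand side is finite.

### 1.2. Previous results

Estimates (1) and (2) are due to Schlag, Soffer and Staubach. The case $d=1$, $n=0$ is in [1], and all other cases are in [2].

Their main theorem states (2) for $e^{\pm itD}$; we refer here to the arXiv versions. By part (c), that literal statement is false, and it is the only clause of their theorem that we do not prove as printed. Their argument extends the spectral integral from $\lambda>0$ to $\lambda\in\mathbb R$ and uses cancellation between $\lambda$ and $-\lambda$. This is valid for $\cos t\lambda$ but not for $e^{\pm it|\lambda|}$. Indeed, [1] describes the inequality as giving "the natural estimate" for the cosine.

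The proof in [1, 2] is surveyed in [3], and I know of no other. It constructs zero-energy bases, perturbs them in the energy, and matches them to perturbed Bessel functions. This gives the asymptotics of a Wronskian, separately in the resonant and nonresonant cases. In [2], the decay then comes from a cancellation in the imaginary part of the resolvent and six oscillatory integral lemmas, most with several cases.

Later work treats related settings. Kovařík and Truc [4] prove the analogue of (1) for the exact inverse-square potential on a half-line, from its explicit Bessel kernel. Perturbed Bessel operators are treated in [5], and product cones with a radial potential in [6]. Jia and Zhang [7] treat non-trapping asymptotically conic manifolds microlocally, whereas the manifolds here always have trapped geodesics. These results do not contain Theorem 1.

### 1.3. What is new

The main contribution is the proof. It uses no special functions, no low-energy expansion, and no distinction between resonant and nonresonant operators.

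The idea is as follows. Conservation of flux makes a generalized eigenfunction of frequency $\lambda$ bounded at $|x|\approx1/\lambda$. Closer to the neck, the maximum principle bounds it by a multiple of a positive supersolution, which is much smaller there. The same estimate applies to every $\lambda$-derivative (Lemma 5). One dyadic sum for each equation then finishes the proof.

The argument needs no asymptotic form for the potential, so it gives the more general Theorem 2 below. Part (c) also appears to be new. A bound of type (3) is mentioned without proof in [1].

The reduction to the line and the use of Jost solutions follow [1, 2]. In [2] the maximum principle is used qualitatively, to exclude a resonance. Dividing by a positive supersolution is classical [8], and our flux argument is a quantitative form of Rellich's uniqueness argument.

No lemma of [1, 2] is used. Besides basic ODE and spectral theory, we quote only the Green's function of a one-dimensional Schrödinger operator and van der Corput's lemma. Both are stated where needed.

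## 2. Reduction to the line

Consider $H=-\partial_x^2+V$ on $L^2(\mathbb R)$ under two hypotheses.

- **(H1)** $V$ is real and smooth, and $|V^{(k)}(x)|\le C_k\langle x\rangle^{-2-k}$ for all $k\ge0$.
- **(H2)** For some $\alpha>0$ there is a smooth positive function $h\asymp\langle x\rangle^\alpha$ with $Hh\ge0$.

Write $\|\phi\|_{1,\theta}=\int\langle y\rangle^\theta|\phi(y)|\,dy$.

**Theorem 2.** *Assume (H1) and (H2), and let $0<\theta\le\alpha$. For $\phi\in C_c^\infty(\mathbb R)$, $t\ne0$ and almost every $x$,*

$$\begin{aligned}
|e^{itH}\phi(x)|&\lesssim |t|^{-\frac12-\theta}\langle x\rangle^\theta\,\|\phi\|_{1,\theta},\\
|\cos(t\sqrt H)\phi(x)|&\lesssim |t|^{-\theta}\langle x\rangle^\theta\big(\|\phi\|_{1,\theta}+\|\phi'\|_{1,\theta}\big),\\
|H^{-1/2}\sin(t\sqrt H)\phi(x)|&\lesssim |t|^{-\theta}\langle x\rangle^\theta\,\|\phi\|_{1,\theta},\\
|e^{it\sqrt H}\phi(x)|&\lesssim |t|^{-\theta}\langle x\rangle^\theta\big(\|\phi\|_{1,\theta}+\|\ell_{t,x}\phi'\|_{1,\theta}\big).
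\end{aligned}$$

*For each $t\ne0$, the last estimate is false without $\ell_{t,x}$.*

**Proof that Theorem 2 implies Theorem 1.** Write $\mu=\mu_n$. Since $\partial_x=(1+r_z^2)^{-1/2}\partial_z$, the assumption on the ends gives

$$r'^2=\tfrac12+O(\langle x\rangle^{-2}),\qquad r^{(k)}=O(\langle x\rangle^{-1-k})\quad(k\ge2). \tag{5}$$

We have $-\Delta_{\mathcal M}(Y_nf)=Y_n\,Sf$, where $Sf=-r^{-d}(r^df')'+\mu^2r^{-2}f$. The $L^2$ isometry $\phi\mapsto Y_nr^{-d/2}\phi$ therefore intertwines $-\Delta_{\mathcal M}$ with

$$H=r^{d/2}Sr^{-d/2}=-\partial_x^2+V,\qquad V=r^{-d/2}(r^{d/2})''+\mu^2r^{-2}.$$

By (5), this potential satisfies (H1).

We check (H2) with $\alpha=\frac d2+\sigma_*$. If $\mu=0$, then $\sigma_*=0$ and $h=r^{d/2}$ works. Suppose $\mu>0$. By (5),

$$Sr^p=Q(p)\,r^{p-2}+O(r^{p-4}),\qquad Q(p)=\mu^2-\tfrac12p(p+d-1).$$

Here $Q(\sigma_*)=0$, and $Q>0$ on $[0,\sigma_*)$. Take $p=\max(0,\sigma_*-1)$. Then

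$$S(r^{\sigma_*}+r^p)=Q(p)r^{p-2}+O(r^{\sigma_*-4})$$

is positive outside a compact set. Since $S1=\mu^2r^{-2}>0$ everywhere, $h=r^{d/2}(r^{\sigma_*}+r^p+C)$ satisfies (H2) for large $C$.

Now apply Theorem 2 with $\theta=\frac d2+\sigma$ and $\phi=r^{d/2}f$. The function $Y_n$ is bounded, and

$$w_\sigma r^{-d/2}\asymp\langle x\rangle^{-\theta},\qquad \|\phi\|_{1,\theta}\asymp\|f\|_\sigma,\qquad |\phi|+|\phi'|\asymp r^{d/2}(|f|+|f'|).$$

This gives (1)–(3) and the negative statement in (c). For (4), note also that $\int(\ell_{t,x}-1)\,dy\le4$. Hence

$$\|\ell_{t,x}g\|_\sigma\lesssim\|g\|_\sigma+\sup_y\langle y\rangle^{\sigma+d}|g(y)|\lesssim\|g\|_\sigma+\|g'\|_\sigma,$$

which we use with $g=f$ and $g=f'$. ∎

The rest of the paper proves Theorem 2.

## 3. The generalized eigenfunctions

We write $a=\mathcal O(M)$ on a set if

$$|\lambda^k\partial_\lambda^ka|\le C_kM\quad\text{on that set, for every }k\ge0 .$$

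Derivatives are taken with the spatial variables fixed, and $C_k$ is independent of all variables. Equivalently, one may use $(\lambda\partial_\lambda)^k$. Such bounds multiply. If $a=\mathcal O(1)$ and $|a|\gtrsim1$, then $1/a=\mathcal O(1)$.

Fix an even smooth function $0\le\chi\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$.

### 3.1. The maximum principle

**Lemma 3.** *There is $C_0$, depending only on $h$, such that for all $L>0$ and $u\in C^2[-L,L]$,*

$$\max_{[-L,L]}\frac{|u|}h\le\max_{x=\pm L}\frac{|u|}h+C_0L^2\max_{[-L,L]}\frac{|Hu|}h .$$

*Proof.* By considering $\operatorname{Re}(e^{i\gamma}u)$ for $\gamma\in\mathbb R$, it suffices to bound $v=u/h$ from above when $u$ is real. We have

$$\mathcal Lv:=h^{-2}(h^2v')'=\frac{Hh}h\,v-\frac{Hu}h .$$

The function $\psi(x)=\int_0^xh(y)^{-2}\int_0^yh(s)^2\,ds\,dy$ satisfies $\mathcal L\psi=1$. It also satisfies $0\le\psi\le C_0x^2$, because $h(s)\lesssim h(y)$ for $|s|\le|y|$.

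Let $K>\max|Hu|/h$, and let $x_0$ maximize $v+K\psi$. If $x_0$ is an interior point, then at that point

$$0\ge\mathcal L(v+K\psi)>\frac{Hh}{h}\,v,$$

so $v(x_0)<0$. Thus $v(x_0)\le\max_\pm|v(\pm L)|$ whether or not $x_0$ is interior. Since $v\le v(x_0)+KC_0L^2$, the lemma follows. ∎

Fix $\delta\in(0,1]$ with $C_0\delta^2\le\frac12$.

The lemma also applies to $H-E$ when $E\le0$. An $L^2$ eigenfunction lies in the Sobolev space $H^2$, so it tends to zero at infinity. Letting $L\to\infty$ shows that there is no eigenvalue $E\le0$. Since $V\to0$, negative spectrum could consist only of eigenvalues. So the spectral measure of $H$ is carried by $(0,\infty)$.

### 3.2. Jost solutions

**Lemma 4.** *For $\lambda>0$ the equation $Hf=\lambda^2f$ has solutions $f_\pm=e^{\pm i\lambda x}m_\pm$, smooth in $(x,\lambda)$, such that*

$$m_\pm-1=\mathcal O\Big(\frac1{\lambda\langle x\rangle}\Big),\qquad \frac{m_\pm'}\lambda=\mathcal O\Big(\frac1{\lambda\langle x\rangle}\Big)\qquad\text{for }\pm x\ge0,\ \ \lambda\langle x\rangle\ge\frac\delta2 .$$

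*Proof.* By reflection it suffices to treat $m=m_+$. Let $\kappa(s)=(e^{2is}-1)/(2i)$, so that $|\kappa|\le1$. The required equation $m''+2i\lambda m'=Vm$ follows from the Volterra equation

$$m(x)=1+\lambda^{-1}\int_x^\infty\kappa(\lambda(y-x))V(y)m(y)\,dy .$$

Iterate this for $x\ge0$ and substitute $y=x+s/\lambda$. With $q(s)=\lambda^{-2}V(x+s/\lambda)$ and $s_0=0$, we get

$$m(x)-1=\sum_{j\ge1}\int_{0<s_1<\dots<s_j}\prod_{l=1}^j\kappa(s_l-s_{l-1})\,q(s_l)\;ds_1\cdots ds_j .$$

The same series, with the first factor $\kappa(s_1)$ replaced by $-e^{2is_1}$, gives $m'/\lambda$.

Now $\lambda$ appears only in $q$. The function $(\lambda\partial_\lambda)^kq$ is a linear combination of the terms $\lambda^{-2}(s/\lambda)^lV^{(l)}(x+s/\lambda)$ with $l\le k$. By (H1), it is bounded by a constant times $\lambda^{-2}\langle x+s/\lambda\rangle^{-2}$, whose integral over $s>0$ is $\lesssim(\lambda\langle x\rangle)^{-1}$. Hence $(\lambda\partial_\lambda)^k$ of the $j$th term of either series is at most

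$$\frac{j^k}{j!}\Big(\frac{C_k}{\lambda\langle x\rangle}\Big)^j$$

in absolute value. Summing proves convergence, smoothness in $\lambda>0$, and the stated bounds. The ODE extends $f_+$ smoothly to $x<0$. ∎

We recall the standard scattering identities. For solutions of $Hf=\lambda^2 f$, the Wronskian $W(f,g)=fg'-f'g$ and the flux $\operatorname{Im}(\bar ff')$ are constant in $x$. Evaluating at $\pm\infty$ gives

$$\operatorname{Im}(\overline{f_\pm}f_\pm')=\pm\lambda . \tag{6}$$

So $f_+$ and $f_-$ never vanish, and they are linearly independent. Define

$$T=\frac{2i\lambda}{W(f_-,f_+)},\qquad e_\pm=Tf_\pm .$$

By (6), $W(f_\mp,e_\pm-\overline{f_\mp})=0$. Therefore there are $R_\pm(\lambda)$ with

$$e_\pm=Tf_\pm=\overline{f_\mp}+R_\pm f_\mp,\qquad |T|^2+|R_\pm|^2=1, \tag{7}$$

where the last identity follows by comparing fluxes.

For a real, bounded, integrable potential, the resolvent kernel has continuous boundary values on $(0,\infty)$. For $x\ge y$ they are

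$$(H-\lambda^2-i0)^{-1}(x,y)=\frac{f_+(x)f_-(y)}{W(f_+,f_-)}=\frac i{2\lambda}\,e_+(x)f_-(y);$$

see [9, Ch. 5]. By Stone's formula, for $G\in C_c(0,\infty)$ the operator $G(\sqrt H)$ has kernel $\int_0^\infty G(\lambda)\rho(x,y,\lambda)\,d\lambda$, where

$$\rho=\frac1\pi\operatorname{Re}\big(e_+(x)f_-(y)\big)=\frac1{2\pi}\sum_\pm e_\pm(x)\overline{e_\pm(y)} . \tag{8}$$

To check the second equality, insert $e_+=\overline{f_-}+R_+f_-$ and $e_-=Tf_-$, and use $|T|^2+|R_+|^2=1$. The last expression in (8) is thus real, hence symmetric in $x,y$, so it is valid for $x<y$ as well.

### 3.3. The key estimate

Put

$$\omega(x,\lambda)=\min(1,\lambda\langle x\rangle)^\alpha .$$

**Lemma 5.** *We have $e_\pm=\mathcal O(\omega)$ for $\lambda|x|\le\delta$, and $T,R_\pm=\mathcal O(1)$ for all $\lambda>0$.*

*Proof.* Let $L=\delta/\lambda$, $I=[-L,L]$ and $\|u\|=\max_I|u|/\omega$. Considering $\lambda\le1$ and $\lambda\ge1$ separately, we see that

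$$\omega\asymp h/\langle L\rangle^\alpha\ \text{ on }I,\qquad \omega(\pm L,\lambda)\asymp1, \tag{9}$$

uniformly in $\lambda$.

At $x=\pm L$, Lemma 4 shows that $f_\pm$ and $f_\pm'/\lambda$ are $\mathcal O(1)$. The exponential factors do no harm because $\lambda L=\delta$. By (6), it follows that $|f_\pm(\pm L)|\asymp1$ and

$$Z_\pm:=\pm\frac{f_\pm'(\pm L)}{\lambda f_\pm(\pm L)}=\mathcal O(1),\qquad \operatorname{Im}Z_\pm=|f_\pm(\pm L)|^{-2}\gtrsim1. \tag{10}$$

Throughout this proof, $\lambda$-derivatives are taken with $L$ held fixed and are then evaluated at $L=\delta/\lambda$.

*Step 1: an a priori estimate.* Suppose that $u\in C^2(I)$ satisfies

$$Hu=\lambda^2(u+F)\ \text{ on }I,\qquad \pm u'(\pm L)=\lambda\big(Z_\pm u(\pm L)+g_\pm\big). \tag{11}$$

We claim that, uniformly in $\lambda$,

$$\|u\|\lesssim\|F\|+|g|,\qquad\text{where } |g|=|g_+|+|g_-|. \tag{12}$$

Let $b=|u(L)|+|u(-L)|$. Since $C_0L^2\lambda^2\le\frac12$, Lemma 3 and (9) give

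$$\|u\|\lesssim b+\|F\|. \tag{13}$$

Integrating $(\operatorname{Im}\bar uu')'=-\lambda^2\operatorname{Im}(\bar uF)$ over $I$ gives the flux identity

$$\sum_\pm\Big(\operatorname{Im}Z_\pm\,|u(\pm L)|^2+\operatorname{Im}\big(\overline{u(\pm L)}\,g_\pm\big)\Big)=-\lambda\int_I\operatorname{Im}(\bar uF)\,dx .$$

Since $\lambda|I|=2\delta$ and $\omega\le1$, it follows from (10) and (13) that

$$b^2\lesssim b|g|+\|u\|\,\|F\|\lesssim b\big(|g|+\|F\|\big)+\|F\|^2 .$$

Hence $b\lesssim|g|+\|F\|$, and (13) gives (12).

*Step 2: differentiation.* We have $W(f_+,e_+)=0$ and $W(f_-,e_+)=2i\lambda$. These identities say that $e_+$ solves (11) with

$$F=0,\qquad g_+=0,\qquad g_-=-2i/f_-(-L).$$

This holds for every pair $L,\lambda>0$, so we may differentiate in $\lambda$ with $L$ fixed and then set $L=\delta/\lambda$. There both $Z_\pm$ and $g_-$ are $\mathcal O(1)$. By Leibniz's rule, $u_k=\lambda^k\partial_\lambda^ke_+$ solves (11) with

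$$F=2k\,u_{k-1}+k(k-1)\,u_{k-2},\qquad |g|\le C_k\Big(1+\sum_{j<k}\|u_j\|\Big).$$

By (12) and induction, each $\|u_k\|$ is bounded uniformly in $\lambda$. Thus $e_+=\mathcal O(\omega)$ on $I$.

Finally, (7) gives

$$T=\frac{e_+}{f_+}(L)=\mathcal O(1),\qquad R_+=\frac{e_+-\overline{f_-}}{f_-}(-L)=\mathcal O(1).$$

Reflection gives the statements for $e_-$ and $R_-$. ∎

### 3.4. The spectral density

From now on, $\zeta$ runs over the four expressions $\pm x\pm y$, and

$$A(\lambda)=\omega(x,\lambda)\,\omega(y,\lambda),\qquad \rho_0=\frac{1-\chi(\lambda)}{\pi}\cos\lambda(x-y).$$

**Proposition 6.** *For all $x,y\in\mathbb R$ and $\lambda>0$,*

$$\rho=\sum_\zeta e^{i\lambda\zeta}\,\mathcal O(A),\qquad \rho-\rho_0=\sum_\zeta e^{i\lambda\zeta}\,\mathcal O\big(A/\langle\lambda\rangle\big). \tag{14}$$

*Proof.* By (7),

$$e_+=\begin{cases}Tm_+\,e^{i\lambda x},&x\ge0,\\ \overline{m_-}\,e^{i\lambda x}+R_+m_-\,e^{-i\lambda x},&x<0.\end{cases} \tag{15}$$

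For $\lambda|x|\ge\delta/2$, the coefficients are $\mathcal O(1)$ by Lemmas 4 and 5, and $\omega\asymp1$. For $\lambda|x|\le\delta$, Lemma 5 gives $e^{-i\lambda x}e_+=\mathcal O(\omega)$. Patching with the cutoff $\chi(2\lambda x/\delta)=\mathcal O(1)$ yields

$$e_+=e^{i\lambda x}\mathcal O(\omega)+e^{-i\lambda x}\mathcal O(\omega).$$

The same holds for $e_-$, and (8) gives the first formula.

For $\lambda\ge1$, evaluate Wronskians at $x=0$ and use Lemma 4:

$$\frac1T=m_-m_++\frac{W(m_-,m_+)}{2i\lambda}=1+\mathcal O(\lambda^{-1}),\qquad R_+=\frac{T\,W(m_+,\overline{m_-})}{2i\lambda}=\mathcal O(\lambda^{-1}).$$

Thus $T-1=T(1-T^{-1})=\mathcal O(\lambda^{-1})$. By (15) and its reflection,

$$e_\pm=e^{\pm i\lambda x}\big(1+\mathcal O(\lambda^{-1})\big)+e^{\mp i\lambda x}\,\mathcal O(\lambda^{-1})\qquad(\lambda\ge1).$$

Also $A=1$ for $\lambda\ge1$. The second formula now follows from (8) and the identity

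$$\rho-\rho_0=\chi\rho+(1-\chi)\big(\rho-\pi^{-1}\cos\lambda(x-y)\big).\qquad∎$$

## 4. Proof of Theorem 2

Put $P=\langle x\rangle\langle y\rangle$ and $\lambda_\flat=\min(1,\lambda)$. Since $\theta\le\alpha$,

$$A(\lambda)\le(\lambda_\flat\lambda P)^\theta,\qquad A(\lambda)\,|\zeta|^\theta\le(2\lambda_\flat P)^\theta. \tag{16}$$

For $\lambda\ge1$ these are immediate, because $A=1$ and $|\zeta|\le2P$. For $\lambda\le1$, the first follows from $\omega(x,\lambda)\le(\lambda\langle x\rangle)^\theta$. The second follows from $A\le(\lambda\min(\langle x\rangle,\langle y\rangle))^\theta$ and $|\zeta|\le2\max(\langle x\rangle,\langle y\rangle)$.

Let $\beta(s)=\chi(s)-\chi(2s)$ for $s>0$, and let $\Lambda$ run over $2^{\mathbb Z}$. Then $\sum_\Lambda\beta(\lambda/\Lambda)=1$ for $\lambda>0$. For bounded $G$, the corresponding decomposition of $G(\sqrt H)\phi$ converges in $L^2$. It therefore suffices to bound the sum of the absolute values of the pieces.

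Suppose $a=\mathcal O(M)$, where $M(\lambda)\asymp M(\Lambda)$ on $[\Lambda/2,2\Lambda]$. For any phase $\varphi$, the substitution $\lambda=\Lambda s$ gives

$$\int_0^\infty e^{i\varphi(\lambda)}\beta(\lambda/\Lambda)\,a\,d\lambda=\Lambda M(\Lambda)\int e^{i\varphi(\Lambda s)}c(s)\,ds. \tag{17}$$

Here $c$ is supported in $[\frac12,2]$, and $c$ and each of its derivatives are bounded uniformly in $\Lambda,x,y$.

### 4.1. The Schrödinger equation

By (14) and (17), the kernel of a dyadic piece of $e^{itH}$ is a sum over $\zeta$ of terms

$$J_\Lambda=\Lambda A(\Lambda)\int e^{it\Lambda^2(s^2+\gamma s)}c(s)\,ds,\qquad\gamma=\frac\zeta{t\Lambda}.$$

If $|\gamma|\notin[\frac12,8]$, then $|2s+\gamma|\ge\frac12$ on the support of $c$. Repeated integration by parts and the first bound in (16) give, for every $N$,

$$|J_\Lambda|\lesssim\Lambda^{1+2\theta}P^\theta(1+|t|\Lambda^2)^{-N}.$$

For $N>\theta+\frac12$, the sum of these bounds over $\Lambda$ is $\lesssim|t|^{-\frac12-\theta}P^\theta$.

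At most five values of $\Lambda$ have $|\gamma|\in[\frac12,8]$. For these we use van der Corput's lemma [10, Ch. VIII, §1]: if $\varphi$ is real with $|\varphi''|\ge1$, and $c\in C_c^1(\mathbb R)$, then $|\int e^{i\tau\varphi}c\,ds|\le C|\tau|^{-1/2}\|c'\|_{L^1}$. Since $|\zeta|\ge|t|\Lambda/2$, the second bound in (16) gives

$$|J_\Lambda|\lesssim|t|^{-1/2}A(\Lambda)\le|t|^{-1/2}(4P/|t|)^\theta .$$

Hence $\sum_\Lambda|J_\Lambda|\lesssim|t|^{-\frac12-\theta}\langle x\rangle^\theta\langle y\rangle^\theta$, which proves the first estimate of Theorem 2.

### 4.2. The wave equation

For each of the three wave propagators $G(\sqrt H)$, split $\rho=\rho_0+(\rho-\rho_0)$. The contribution of $\rho_0$ is the Fourier multiplier on $\mathbb R$ with symbol $(1-\chi(\lambda))G(|\lambda|)$. We call it the *flat part*, and call the other contribution the *remainder*.

**The remainder.** Since $|t|\le|\zeta|+|t+\zeta|$, the two bounds in (16) give

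$$A(\Lambda)\lesssim(\Lambda_\flat P/|t|)^\theta\,(1+\Lambda|t+\zeta|)^\theta .$$

For $j=0,1$, let

$$K^j_\Lambda(x,y)=\int_0^\infty\lambda^{-j}e^{it\lambda}\beta(\lambda/\Lambda)(\rho-\rho_0)\,d\lambda .$$

Apply (14) and (17). The phase is now linear, so the integral in $s$ is $O((1+\Lambda|t+\zeta|)^{-N})$ for every $N$. Therefore

$$|K_\Lambda^j|\lesssim\Big(\frac P{|t|}\Big)^\theta\,\frac{\Lambda^{1-j}\Lambda_\flat^\theta}{\langle\Lambda\rangle}\sum_\zeta(1+\Lambda|t+\zeta|)^{-2}. \tag{18}$$

For $j=1$ this gives $\sum_\Lambda|K^1_\Lambda|\lesssim(P/|t|)^\theta$, because $\theta>0$. Applied to $t$ and $-t$, this is the required bound for the remainder of the sine propagator.

For $j=0$, put $g=\langle y\rangle^\theta\phi$. Then (18) gives

$$\int|K^0_\Lambda(x,y)\phi(y)|\,dy\lesssim|t|^{-\theta}\langle x\rangle^\theta\min\big(\Lambda\|g\|_{L^1},\ \Lambda^{-1}\|g\|_{L^\infty}\big).$$

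Sum over $\Lambda$ and use $\|g\|_{L^\infty}\le\|g'\|_{L^1}$. Writing $U_0(t)$ for the flat part of $e^{it\sqrt H}$, we obtain

$$\big|\big(e^{it\sqrt H}-U_0(t)\big)\phi(x)\big|\lesssim|t|^{-\theta}\langle x\rangle^\theta\big(\|\phi\|_{1,\theta}+\|\phi'\|_{1,\theta}\big). \tag{19}$$

Averaging over $t$ and $-t$ gives the same bound for the remainder of the cosine.

**The flat part.** For $s\ne0$ define the improper integral

$$\Phi(s)=\frac1{2\pi i}\int_0^\infty e^{is\lambda}(1-\chi(\lambda))\,\frac{d\lambda}\lambda .$$

Taking Fourier transforms shows that the three flat parts are

$$\begin{aligned}
\text{half-wave:}&\quad(\Phi*\phi')(x+t)+(\overline\Phi*\phi')(x-t),\\
\text{cosine:}&\quad((\operatorname{Re}\Phi)*\phi')(x+t)+((\operatorname{Re}\Phi)*\phi')(x-t),\\
\text{sine:}&\quad((\operatorname{Re}\Phi)*\phi)(x+t)-((\operatorname{Re}\Phi)*\phi)(x-t).
\end{aligned}$$

Integration by parts gives $\Phi(s)=O(|s|^{-N})$ for $|s|\ge1$ and every $N$. For $0<|s|\le1$, split the integral at $\lambda=1/|s|$. The upper part is $O(1)$, by one integration by parts. In the lower part, replacing $e^{is\lambda}$ by $1$ costs $O(1)$. Thus

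$$\Phi(s)=\frac1{2\pi i}\log\frac1{|s|}+O(1)\qquad(0<|s|\le1). \tag{20}$$

The singular term is purely imaginary, so $\operatorname{Re}\Phi$ is bounded. Since $|t|\le3P\langle x-y\pm t\rangle$, the rapid decay of $\Phi$ gives

$$|\operatorname{Re}\Phi(x-y\pm t)|\lesssim(P/|t|)^\theta,\qquad|\Phi(x-y\pm t)|\lesssim(P/|t|)^\theta\,\ell_{t,x}(y).$$

Together with the remainder bounds, this proves the three wave estimates of Theorem 2.

### 4.3. The logarithm is necessary

Fix $t>0$, and choose a nonnegative $\eta\in C_c^\infty(0,1)$ with $\int\eta=1$. For $0<\varepsilon<1$, define $\phi_\varepsilon\in C_c^\infty(0,1)$ by

$$\phi_\varepsilon'(y)=\varepsilon^{-1}\eta(y/\varepsilon)-\eta(y).$$

Then $\|\phi_\varepsilon\|_{1,\theta}+\|\phi_\varepsilon'\|_{1,\theta}\lesssim1$. By (20) and the formula for the flat part,

$$U_0(t)\phi_\varepsilon(-t)=(\Phi*\phi_\varepsilon')(0)+(\overline\Phi*\phi_\varepsilon')(-2t)=\frac1{2\pi i}\log\frac1\varepsilon+O_t(1).$$

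The function $U_0(t)\phi_\varepsilon$ is continuous. By (19), it differs from $e^{it\sqrt H}\phi_\varepsilon$ on $[-t-1,-t+1]$ by an amount bounded independently of $\varepsilon$. So the $L^\infty$ norm of $e^{it\sqrt H}\phi_\varepsilon$ on this fixed interval tends to infinity as $\varepsilon\to0$. Complex conjugation gives the same conclusion for $-t$.

This completes the proof of Theorem 2, and hence of Theorem 1. ∎
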